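\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\mathsf{p}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fusion}[3]{\binom{#3}{#1\ \ #2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\Large Fusion Rules for the Exceptional Algebra $\W(2,5)$\\ at Irrational Central Charge}
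\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $C_1$-cofinite modules of the algebra $\W(2,5)$ of central charge $134\pm60\sqrt5$ and prove that their fusion rules are the tensor product multiplicities of $\mathfrak{sl}_5$.
\end{abstract}

\section{Introduction}

The algebra $\W(2,5)$ is an extension of the Virasoro algebra by one primary field of weight $5$. It has been known since 1991 that its Jacobi identities can be solved only at the central charges $6/7$, $-350/11$, $-7$ and $134\pm60\sqrt5$ (see \cite{BFK,KWa}). The three rational values are accounted for by degenerate Virasoro modules. The two irrational values are not, and they do not come from a universal principal W-algebra either, since no semisimple Lie algebra has exponents $1$ and $4$. They are among the sporadic cases left unexplained by Eholzer, Honecker and H\"ubel \cite{EHH}, who ask for a better understanding of exceptional W-algebras. As far as we know, no nontrivial fusion rule has been computed at these two values. Here we find all $C_1$-cofinite modules and all fusion rules among them. The answer is the representation ring of $\mathfrak{sl}_5$, although the algebra has only two generators.

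The closest earlier results concern algebras which vary in a family. The fusion rules of degenerate modules are those of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ for the Virasoro algebra at generic central charge \cite{FZ2,CJORY}. They are those of $\mathfrak g\oplus\mathfrak g$ for the principal W-algebra of a simply laced Lie algebra $\mathfrak g$ at irrational level \cite{CDN}. The methods of \cite{CDN} start from an affine vertex algebra, and none is available in our case.

We realize the algebra as follows. Let $\e_1,\dots,\e_5$ be the vertices of a regular pentagon, let $\h$ be the complexification of its plane, and let $G\subset S_5$ be its symmetry group. The group $P=\sum\Z\e_i$ is free of rank $4$ and is identified with the weight lattice of $\mathfrak{sl}_5$. This is the familiar folding of $A_4$ onto the non-crystallographic root system $H_2$ (cf.\ \cite{MP}). In the manner of \cite{FL,FFr}, we define a subalgebra $\W$ of the Heisenberg vertex operator algebra of $\h$ by intersecting two subalgebras, one for each simple reflection of $G$. For a particular size of the pentagon, an integral of Dotsenko--Fateev type \cite{DF} produces a generator of weight $5$, and $\W$ is the algebra $\W(2,5)$ of central charge $134+60\sqrt5$. Its irreducible modules $L(\xi)$ are parametrized by $\xi\in\h/G$.

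Let $P_+$ be the set of dominant weights and $\rho$ the Weyl vector. We prove that every $C_1$-cofinite $\W$-module is a direct sum of modules $L_\lambda=L(\lambda+\rho)$ with $\lambda\in P_+$, and that
\[
\dim I_\W\fusion{L_\lambda}{L_\mu}{L_\nu}=\dim\Hom_{\mathfrak{sl}_5}(V_\lambda\otimes V_\mu,V_\nu).
\]
Here $I_\W$ denotes the space of intertwining operators and $V_\lambda$ is the irreducible $\mathfrak{sl}_5$-module of highest weight $\lambda$. The same holds at central charge $134-60\sqrt5$. Products in which a factor is not $C_1$-cofinite are not considered.

The proof has three steps, and none of them uses the structure constants of $\W$. First, the structure of Virasoro Fock modules gives a determinant formula for Verma modules, from which we see that $S_5$ governs the composition factors. Second, we show that one module $N$, which turns out to be $L_{\e_1}$, has a Zhu bimodule of rank five. This bounds the products with $N$ from above. Third, the braiding of $N$ satisfies a Hecke relation. We deduce that $N$ is rigid, by a simple case of an argument of Etingof and Penneys \cite{EP}, and we show that the upper bounds are attained, using Hecke algebras as Kazhdan and Wenzl do in \cite{KWe}.

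Section \ref{S21} collects the general results that we quote. We construct $\W$ in Section \ref{S22} and study its Verma modules in Section \ref{S23}. Section \ref{S31} gives restrictions on $C_1$-cofinite modules. The main theorem (Theorem \ref{main}) is formulated in Section \ref{S32}. Its proof occupies Section \ref{S33}, on the module $N$, and Section \ref{S34}, on arbitrary dominant weights.

\section{Preliminaries}

After recalling some facts on tensor products, we construct the algebra $\W$ and describe its highest weight modules. We write $\Z_+$ for the set of positive integers and put $\f=(1+\sqrt5)/2$, so that $\f^2=\f+1$.

\subsection{Modules, intertwining operators and tensor products}\label{S21}

Let $V=\C\1\oplus V_1\oplus V_2\oplus\cdots$ be a vertex operator algebra, with $Y(u,z)=\sum u_{(n)}z^{-n-1}$. A \emph{module} means a grading-restricted generalized module. Thus the generalized eigenspaces $M_{[h]}$ of $L_0$ are finite dimensional, and the weights are bounded below in each coset of $\Z$. The contragredient of $M$ is denoted by $M'$. Let $C_1(M)$ be the span of the vectors $u_{(-1)}m$ with $u$ of positive weight. We call $M$ \emph{$C_1$-cofinite} if $\dim M/C_1(M)<\infty$. Such a module is finitely generated, and its quotients are $C_1$-cofinite.

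The \emph{fusion rule} of type $\fusion{M^1}{M^2}{M^3}$ is the dimension of the space $I_V\fusion{M^1}{M^2}{M^3}$ of intertwining operators. We also use logarithmic intertwining operators \cite{HLZ}. They contain no logarithms when $L_0$ is semisimple on all three modules. An operator is \emph{surjective} if its coefficients span $M^3$. Operators of type $\fusion{M^1}{M^2}{V'}$ correspond naturally to homomorphisms $M^1\to(M^2)'$ (see \cite{FHL,HLZ}).

\begin{thm}[\cite{Mi,H}]\label{huang}
Let $M^1$ and $M^2$ be $C_1$-cofinite.

\noindent{\rm(1)} If there is a surjective logarithmic intertwining operator of type $\fusion{M^1}{M^2}{M^3}$, then $M^3$ is $C_1$-cofinite.

\noindent{\rm(2)} The $C_1$-cofinite modules form a braided monoidal category with unit $V$. The product $M^1\bt M^2$ is the target of a universal logarithmic intertwining operator, which is surjective. The double braiding on $M^1\bt M^2$ equals $\theta\circ(\theta^{-1}\bt\theta^{-1})$, where $\theta=e^{2\pi iL_0}$.
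\end{thm}

Let $A(V)$ be Zhu's algebra and $A(M)$ the bimodule of \cite{FZ1}. We write $M(0)$ for the sum, over the cosets of $\Z$, of the lowest nonzero weight spaces of $M$. The next result goes back to Nahm \cite{N}.

\begin{pro}[{\cite[Proposition 2.5]{MY}}]\label{zhu}
Suppose that $M^2(0)$ generates $M^2$ and that $M^3$ is finitely generated. A surjective logarithmic intertwining operator of type $\fusion{M^1}{M^2}{M^3}$ induces a surjection of $A(V)$-modules $A(M^1)\otimes_{A(V)}M^2(0)\to M^3(0)$.
\end{pro}

Finally, for Li's filtration \cite{L2} the graded module of $M$ is generated, over the commutative graded algebra of $V$, by representatives of $M/C_1(M)$. Hence the characters satisfy
\begin{equation}\label{growth}
\ch M\le\ch(M/C_1(M))\cdot\ch V\qquad\text{coefficientwise}.
\end{equation}

\subsection{Vertex operator algebra $\W$ and its generators}\label{S22}

Label the vertices of a regular pentagon with center $0$ by $\e_1,\e_2,\e_4,\e_5,\e_3$, in this cyclic order. The only integral relation among them is $\sum\e_i=0$. So $P=\sum\Z\e_i$ is the weight lattice of $\mathfrak{sl}_5$, with its action of $S_5$ and its form $(\e_i|\e_j)=\delta_{ij}-1/5$. We write $\xi=\sum x_i\e_i$ with $x_i\in\Z$, and call $\xi\in P$ \emph{regular} if the $x_i$ are distinct and \emph{singular} otherwise. The set $P_+$ is defined by $x_1\ge\dots\ge x_5$, and $\rho=2\e_1+\e_2-\e_4-2\e_5$.

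Let $\h\supset P$ be the complexified plane. The dihedral group $G$ of order $10$ acts on $\h$. It consists of even permutations and is generated by $s_1=(12)(34)$ and $s_2=(23)(45)$. We equip $\h$ with the negative multiple of the Euclidean form given by
\begin{equation}\label{form}
\ip{\e_i}{\e_j}=\begin{cases}\kappa-1/\f&\text{if }i=j,\\ \kappa&\text{if $\e_i,\e_j$ are adjacent},\\ \kappa+1&\text{otherwise},\end{cases}
\qquad\kappa=\frac{1/\f-2}{5}.
\end{equation}
The reflections $s_1$ and $s_2$ have roots $\beta_1=\e_2-\e_1$ and $\beta_2=\e_5-\e_4$. We have $\e_4-\e_3=\f\beta_1$, $\e_3-\e_2=\f\beta_2$, $\ip{\beta_i}{\beta_i}=-2/\f$ and
\begin{equation}\label{pair}
\ip{\xi}{\beta_1}=\frac{x_1-x_2}{\f}+(x_3-x_4),\qquad
\ip{\xi}{\beta_2}=\frac{x_4-x_5}{\f}+(x_2-x_3).
\end{equation}
Let $\Delta=G\beta_1$ be the set of the ten oriented sides of the pentagon.

Let $M(1)$ be the Heisenberg vertex algebra of $\h$, with the conformal vector
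\[
\omega=\tfrac12\big(a_1(-1)^2+a_2(-1)^2\big)\1-\rho(-2)\1,
\]
where $a_1,a_2$ is an orthonormal basis. Its central charge is $2-12\ip\rho\rho=134+60\sqrt5$. For $\xi\in\h$ let $F(\xi)$ be the Fock module of momentum $\xi-\rho$. Its top vector $v_\xi$ has weight $h(\xi)=\frac12(\ip\xi\xi-\ip\rho\rho)$. For $\xi\in P$, formula \eqref{form} gives
\begin{equation}\label{weight}
h(\xi)=\frac12\sum_{\{i,j\}\ \mathrm{a\ side}}(x_i-x_j)^2-7-\frac{\f+2}{2}\big((\xi|\xi)-10\big).
\end{equation}

The splitting $\h=\C\beta_i\oplus\beta_i^\perp$ makes $M(1)$ a tensor product of two Heisenberg algebras of rank one. The component $\omega^{(i)}$ of $\omega$ in the first factor has central charge $13-6t-6/t$ with $t=-\f$. Let $K_i$ be the subalgebra generated by $\omega^{(i)}$ and the second factor, and define
\[
\W=K_1\cap K_2 .
\]
It contains $\omega$. Since $t$ is irrational, the structure of Virasoro Fock modules takes the following form.

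\begin{pro}[\cite{FFu}]\label{fock}
Let $\ip\xi{\beta_i}=r/\f+s$ with $r,s\in\Z_+$. Then the $K_i$-submodule $K_iv_\xi$ of $F(\xi)$ generated by $v_\xi$ is irreducible. The quotient is an irreducible $K_i$-module isomorphic to $F(\xi+r\beta_i)$, and $h(\xi+r\beta_i)=h(\xi)+rs$.
\end{pro}

We now construct a second element of $\W$. Put $\gamma_0=\e_1$, $\gamma_5=-\e_5$ and $\gamma_k=\e_{k+1}-\e_k$ for $1\le k\le4$. For real $z_0>\dots>z_5$ let
\[
\Omega=\prod_{j<k}z_{jk}^{\ip{\gamma_j}{\gamma_k}},\qquad
\Psi=\Omega\,\exp\Big(\sum_{n\ge1}\sum_k\frac{z_k^n}{n}\gamma_k(-n)\Big)\1,
\]
where $z_{jk}=z_j-z_k$. Thus $\Psi$ is the product of the vertex operators of momenta $\gamma_k$ at the points $z_k$, applied to the vacuum. For $z_0=1$ and $z_5=0$ we have
\[
\Omega=z_{01}^{1/\f}z_{12}^{\f}z_{23}^{\f^2}z_{34}^{\f}z_{45}^{1/\f}\,
\frac{z_{03}\,z_{14}\,z_{25}}{z_{13}^2\,z_{24}^2},
\]
which is bounded on the simplex $1>z_1>\dots>z_4>0$. Let $U\in M(1)$ be the integral over this simplex of the weight $5$ component of $\Psi$.

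\begin{lem}\label{inW}
The vector $U$ belongs to $\W$.
\end{lem}

\begin{proof}
We show that $U\in K_1$. The proof for $K_2$ is obtained by replacing each index $k$ by $5-k$.

Write $\Psi=\Psi'\otimes\Psi''$ according to $\h=\C\beta_1\oplus\beta_1^\perp$. The factor $\Psi''$ does not involve $z_1$ or $z_3$. The factor $\Psi'$ is built from the momenta $m_k\beta_1$, where
\[
(m_0,\dots,m_5)=(-1/2,\ 1,\ -\f^2/2,\ \f,\ -\f/2,\ 0).
\]
Their weights $h_k=m_k\f-m_k^2/\f$ for $\omega^{(1)}$ are
\[
h_1=h_3=1,\quad h_0=-\frac{3\f-1}4,\quad h_2=-\frac{6\f+3}4,\quad h_4=-\frac{3\f+2}4 .
\]
Let $u=\sum u_n$ be the integral of $\Psi'$ over $z_0>z_1>z_2>z_3>z_4$, with $z_0,z_2,z_4$ fixed, where $u_n$ has weight $n$. It suffices to prove that each $u_n$ lies in the Virasoro subalgebra.

Put $a=z_{02}$, $b=z_{24}$, $x=z_{12}$, $y=z_{23}$, $A=x(a-x)$ and $B=y(b-y)$. The product of the factors of $\Omega$ which involve $z_1$ or $z_3$ is
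\begin{align}
A^{1/\f}B^{\f}\,\frac{xy(x+b)(y+a)}{(x+y)^2}
={}&\frac12A^{1/\f}B^\f\big(ab+(a-2x)(b-2y)\big)\notag\\
&-\big(\f^{-1}\partial_x+\f^{-2}\partial_y\big)\frac{A^\f B^{\f^2}}{x+y}.\label{total}
\end{align}
This identity follows by differentiation, using $\f^{-1}+\f^{-2}=1$. Integrate it over $0<x<a$, $0<y<b$. The derivatives contribute nothing, and the term $(a-2x)(b-2y)$ drops out by symmetry. The integral is therefore
\begin{equation}\label{marginal}
Ca^{2\f}b^{2\f+2}
\end{equation}
for a constant $C>0$. Including the remaining factors of $\Psi'$, we get
\begin{equation}\label{three}
u_0=Ca^{3\f/2}b^{3\f^2/2}(a+b)^{-1/2}
=Cz_{02}^{h_4-h_0-h_2}z_{24}^{h_0-h_2-h_4}z_{04}^{h_2-h_0-h_4}.
\end{equation}

For $n\ge1$ the mode $L^{(1)}_n$ of $\omega^{(1)}$ acts on $\Psi'$ as $\sum_k(z_k^{n+1}\partial_{z_k}+(n+1)h_kz_k^n)$. The terms with $k=1,3$ are total derivatives. The left side of \eqref{total} is continuous on the closed rectangle, vanishes on its boundary and has integrable first derivatives. Hence
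\[
L^{(1)}_nu=D_nu,\qquad D_n=\sum_{k=0,2,4}\big(z_k^{n+1}\partial_{z_k}+(n+1)h_kz_k^n\big).
\]
The function \eqref{three} is killed by $D_1$, so $L_1^{(1)}u_1=0$. Since $L_1^{(1)}\beta_1(-1)\1=2\f\1$, we have $u_1=0$ identically. It follows that $L^{(1)}_{n_1}\cdots L^{(1)}_{n_j}u$ has no component of weight one, for any positive $n_1,\dots,n_j$. By Proposition \ref{fock} with $r=s=1$, the quotient of the rank one Heisenberg algebra by its Virasoro subalgebra is irreducible of lowest weight one. So every $u_n$ vanishes in this quotient.
\end{proof}

The \emph{symbol} of a vector in a Fock module is its part of highest degree in the variables $a_j(-n)$. We identify the polynomials in $a_1(-1),a_2(-1)$ with $\C[\h]$, and the ring of all symbols with the differential polynomials on $\h$. Normally ordered products multiply symbols. The symbol of $\omega$ is the quadratic invariant $I_2$ of $G$.

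\begin{lem}\label{symbol}
The symbol of $U$ is a nonzero polynomial $I_5\in\C[\h]$ of degree $5$.
\end{lem}

\begin{proof}
The part of degree $5$ of $U$ is the polynomial
\[
\xi\longmapsto\frac1{5!}\int\Omega\,\Big\langle\xi,\sum_{k=1}^5(z_{k-1}-z_k)\e_k\Big\rangle^5 .
\]
Evaluate it at $\xi=\e_5/\ip{\e_5}{\e_5}$. Put $p_1=-\f/2$, $p_2=1/(2\f)$ and $d=z_4$. By \eqref{marginal} the value is a positive multiple of
\[
\int_{a+b+d=1}a^{2\f}b^{2\f}d^{\f-1}(b+d)(p_1a+p_2b+d)^5 .
\]
By Dirichlet's formula this is a positive multiple of the coefficient of $z^5$ in
\begin{align*}
&\big((1-p_1z)(1-p_2z)\big)^{-2\f-1}(1-z)^{-\f}\Big(\frac{2\f+1}{1-p_2z}+\frac{\f}{1-z}\Big)\\
&\qquad=(3\f+1)(1-p_1^2z^2)\big((1-p_1z)^2(1-p_2z)^2(1-z)\big)^{-\f^2}\\
&\qquad=(3\f+1)(1-p_1^2z^2)\Big(1-\frac54z^2+\frac5{16}z^4-\frac1{16}z^5\Big)^{-\f^2}.
\end{align*}
That coefficient is $(3\f+1)\f^2/16\ne0$.
\end{proof}

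\begin{pro}\label{free}
The algebra $\W$ is freely generated by $\omega$ and $U$. In particular, with $(q)_\infty=\prod_{n\ge1}(1-q^n)$,
\begin{equation}\label{char}
\ch\W=(1-q)^2(1-q^2)(1-q^3)(1-q^4)\,(q)_\infty^{-2}.
\end{equation}
\end{pro}

\begin{proof}
The span $\gr K_i$ of the symbols of $K_i$ is the differential algebra generated by $\C[\h]^{s_i}$. Hence $I_5$ is $G$-invariant and $\C[\h]^G=\C[I_2,I_5]$. The Jacobian $J$ of $I_2,I_5$ is the product of the equations of the five mirrors. So every symbol is uniquely a polynomial in the $\partial^jI_2$ and $\partial^jI_5$ $(j\ge1)$ with coefficients in $\C[\h][J^{-1}]$.

Consider an element of $\gr K_1\cap\gr K_2$. Its coefficients are $G$-invariant. They have no pole along the mirror of $s_1$, because the Jacobian of $I_2,I_5$ with respect to the generators of $\C[\h]^{s_1}$ is $J/\beta_1$. Since $G$ permutes the mirrors transitively, the coefficients lie in $\C[I_2,I_5]$. Thus $\gr\W$ is the polynomial ring in the $\partial^jI_2$ and $\partial^jI_5$ $(j\ge0)$.
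\end{proof}

The Virasoro subalgebra of $\W$ has a nondegenerate invariant form, as its central charge is irrational, and it contains all vectors of weight at most $4$. Subtracting one of its elements from $U$, we may therefore assume that $U$ is primary. This does not change the symbol. The operator product of a primary generator of weight $5$ with itself is determined, up to scale, by the central charge \cite{BFK,KWa}. We shall see in Corollary \ref{simple} that $\W$ is simple. So $\W$ is the algebra $\W(2,5)$ of central charge $134+60\sqrt5$.

\subsection{Verma modules and contragredient modules for $\W$}\label{S23}

The zero mode of an element of $K_i$ acts on $v_\xi$ by an $s_i$-invariant polynomial in $\xi$. This gives a homomorphism $A(\W)\to\C[\h]^G$. The algebra $A(\W)$ is generated by $[U]$ and the central element $[\omega]$, whose images have leading terms $I_5$ and $I_2$. Hence
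\[
A(\W)\cong\C[\h]^G .
\]
Let $M(\xi)$ be the Verma module attached to $\xi\in\h$ and $L(\xi)$ its irreducible quotient. They depend only on $G\xi$, and the $L(\xi)$ with $\xi\in\h/G$ are the irreducible $\W$-modules. A nonzero quotient $M$ of $M(\xi)$ is a \emph{highest weight module of weight $\xi$}. It satisfies $\End M=\C$. We write $M_n=M_{[h(\xi)+n]}$ for its part of \emph{level} $n$, and use the same notation for Fock modules.

As $\W$ is freely generated, the ordered monomials in the modes $L_{-n}$ and $U_{-n}=U_{(4-n)}$ $(n\ge1)$ give a basis of $M(\xi)$, in which all modes have matrix entries in $\C[\h]^G$ (see \cite{DK}). Thus $\dim M(\xi)_n=\p(n)$, where
\[
\sum\p(n)q^n=(q)_\infty^{-2}=1+2q+5q^2+10q^3+20q^4+36q^5+\cdots .
\]
Filter $M(\xi)$ by giving $L_{-n}$ degree $2$ and $U_{-n}$ degree $5$. The associated graded space is a polynomial ring on which these modes act by multiplication. Therefore every nonzero homomorphism of Verma modules is injective.

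The definition of the contragredient gives $F(\xi)'\cong F(-\xi)$, and so $L(\xi)'\cong L(-\xi)$. The permutation $w_0=(15)(24)$ lies in $G$. The isometry $-w_0$ fixes $\rho$ and exchanges $\beta_1$ with $\beta_2$, so it induces an automorphism $\tau$ of $\W$. Twisting by $\tau$ carries $M(\xi)$ to $M(-\xi)$.

We call $(\beta,r,s)\in\Delta\times\Z_+\times\Z_+$ a \emph{degeneration of $\xi$ of level $rs$} if $\ip\xi\beta=r/\f+s$. Let $S_n(\xi)$ be the matrix, at level $n$, of the canonical map $M(\xi)\to M(-\xi)'$, whose image is $L(\xi)$. The following formula is proved by counting degrees, as for principal W-algebras (cf.\ \cite{W}).

\begin{pro}\label{det}
Up to a nonzero constant factor,
\[
\det S_n(\xi)=\prod_{\beta\in\Delta}\ \prod_{r,s\in\Z_+}\big(\ip\xi\beta-r/\f-s\big)^{\p(n-rs)} .
\]
\end{pro}

\begin{proof}
Let $d_n(\xi)$ be the determinant of $M(\xi)_n\to F(\xi)_n$. The canonical map factors through $F(\xi)\cong F(-\xi)'$, so $\det S_n(\xi)$ is a nonzero constant times $d_n(\xi)d_n(-\xi)$.

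Consider the total degree in $\xi$ and the variables $a_j(-k)$. The modes $L_{-m}$ and $U_{-m}$ raise it by at most $e=2$ and $e=5$ respectively. Their leading parts are the multiplications by the coefficient of $z^m$ in $I_e(\xi+\sum_{j,k}a_j(-k)z^ka_j)$. Order the monomials of $M(\xi)_n$ and of $F(\xi)_n$ by length. Then the matrix of leading parts is block triangular, and its diagonal blocks are tensor products of symmetric powers of the Jacobian matrix of $I_2,I_5$. The sum of the lengths of the monomials is $2\ell$, where $\ell=\sum_{r,s}\p(n-rs)$. So the leading term of $d_n$ is a nonzero multiple of $J^\ell$, and $\det S_n$ has degree $10\ell$.

By Proposition \ref{fock}, the corank of $S_n$ on the line $\ip\xi{\beta_1}=r/\f+s$ is at least $\p(n-rs)$. As $\det S_n$ is $G$-invariant, it is divisible by the asserted product, which also has degree $10\ell$.
\end{proof}

We shall often use the following consequence. If the least level of a degeneration of $\xi$ is $n$, and only one degeneration has this level, then the maximal submodule of $M(\xi)$ is zero below level $n$ and one dimensional at level $n$.

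The next statement is an analogue of the linkage principle of Kac and Kazhdan \cite{KK}.

\begin{pro}\label{link}
If $L(\eta)$ is a subquotient of $M(\xi)$, then an element of $G\eta$ is reached from $\xi$ by finitely many steps $\xi'\mapsto\xi'+r\beta$, where $(\beta,r,s)$ is a degeneration of $\xi'$.
\end{pro}

\begin{proof}
Fix $n$ and a product $x$ of modes which preserves the level. Let $X$ and $X'$ be its matrices on $M(\xi)_n$ and $(M(-\xi)')_n$, so that $SX=X'S$ for $S=S_n$. Consider the rational one-form $\Theta=\tr(XS^{-1}dS)$ on $\h$. If $S=ADB$, then
\begin{equation}\label{smith}
\Theta=\tr(X'\,dA\,A^{-1})+\tr(XB^{-1}dB)+\tr(BXB^{-1}D^{-1}dD).
\end{equation}
Restrict to a general line through $\xi$ and take for $ADB$ the Smith normal form at $\xi$. The first two terms are regular. So the residue at $\xi$ is $\sum_{j\ge1}\tr(x|M^j_n)$, where $M^1\supset M^2\supset\cdots$ is the Jantzen filtration and $M^1$ is the maximal submodule of $M(\xi)$.

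Next let $l=\ip\xi{\beta_1}-r/\f-s$. At a general point of the line $l=0$ the corank of $S$ is exactly $\p(n-rs)$, by Proposition \ref{det} and its proof. Hence $L(\xi)_n$ is identified with $(K_1v_\xi)_n$ there, and the Smith normal form along this line has entries $l$ and $1$. The traces of $x$ on $M(\xi)_n$ and $F(\xi)_n$ agree for general $\xi$, and therefore for all $\xi$. By Proposition \ref{fock}, the trace of $x$ on $\ker S$ is thus $\tr(x|M(\xi+r\beta_1)_{n-rs})$. Now \eqref{smith} and $G$-invariance show that
\[
\Theta-\sum_{\beta,r,s}\tr\big(x|M(\xi+r\beta)_{n-rs}\big)\,d\log\big(\ip\xi\beta-r/\f-s\big)
\]
has no pole in codimension one. It is therefore regular on $\h$. Taking residues on a general line through any $\xi$, we obtain
\[
\sum_{j\ge1}\tr(x|M^j_n)=\sum\tr\big(x|M(\xi+r\beta)_{n-rs}\big),
\]
where the sum on the right runs over the degenerations of $\xi$.

The nonzero weight spaces of distinct irreducible modules are inequivalent irreducible modules for the algebra spanned by the elements $x$. By linear independence of characters, each irreducible subquotient of $M^1$ is a subquotient of one of the $M(\xi+r\beta)$. Induction on $h(\eta)-h(\xi)$ finishes the proof.
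\end{proof}

Suppose that $\xi\in P$ and that $(\e_j-\e_i,r,s)$ is a degeneration of $\xi$. By \eqref{pair} we have $r=x_i-x_j$, so the corresponding step applies the transposition $(ij)$ to $\xi$. In particular,
\begin{equation}\label{orbit}
\text{every irreducible subquotient of $M(\xi)$ is some $L(\eta)$ with $\eta\in S_5\xi$}\qquad(\xi\in P).
\end{equation}
If $y_i$ $(i\in\Z/5\Z)$ are the coordinates of $\xi$ read around the pentagon, the levels of its degenerations are the positive numbers among the five products $(y_i-y_{i+1})(y_{i-1}-y_{i+2})$. Table 1 lists the cases that we need, with $\xi_0=\rho+\e_1$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\xi$&$(12)\rho,\ (45)\rho$&$\xi_0$&$\xi_1=(45)\xi_0$&$\xi_2=(12)\xi_0$\\ \hline\hline
levels&$2,4,4,9$&$1,2,8,9,10$&$4,5,6,12$&$3,4,5,12$\\ \hline
\end{tabular}

\medskip
\textbf{Table 1.} Levels of degenerations
\end{center}

\section{Fusion rules for $\W$}

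We begin by excluding certain irreducible modules from the $C_1$-cofinite ones. Then we state the main theorem and prove it in two stages, treating first a single generating module and then its tensor powers.

\subsection{Irreducible subquotients of $C_1$-cofinite modules}\label{S31}

\begin{pro}\label{small}
Suppose that $L(\xi)$ is a subquotient of a $C_1$-cofinite module.

\noindent{\rm(1)} The weight $\xi$ lies in $P$ and is regular.

\noindent{\rm(2)} If $h(\xi)\in\Z$, then $\xi\in G\rho$.
\end{pro}

\begin{proof}
By Proposition \ref{link}, $\ch L(\xi)$ is an integral combination of the characters of the Verma modules $M(\eta)$, where $\eta$ is reached from $\xi$ by the steps described there. We shall see that there are finitely many such $\eta$. Write $(q)_\infty^2\ch L(\xi)=\sum_na_nq^n$, so that $a_n\in\Z$ and the lowest coefficient $a_{h(\xi)}$ is $1$. By \eqref{growth} and \eqref{char}, this sum vanishes to order at least $5$ at $q=1$. That is,
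\begin{equation}\label{test}
\sum_na_nf(n)=0\quad\text{for every polynomial $f$ of degree at most $4$}.
\end{equation}
In particular at least six of the $a_n$ are nonzero.

(1) By \eqref{pair}, $P$ is the set of $\xi$ with $\ip\xi{\beta_1},\ip\xi{\beta_2}\in\Z[\f]$. Any two non-proportional elements of $\Delta$ form a basis of $\Z[\f]\beta_1+\Z[\f]\beta_2$, because their determinant is $\pm1$ or $\pm\f$. So a weight $\xi\notin P$ has at most one degeneration $(\beta,r,s)$, and then $\xi+r\beta$ has none. This leaves at most two nonzero $a_n$. Hence $\xi\in P$, and \eqref{orbit} applies.

Suppose that $\xi$ is singular. Then each element of $S_5\xi$ is the image of $\xi$ under an odd permutation. The odd permutations form six cosets $G\sigma$. So these cosets must give six different values of $h(\sigma\xi)$, say $n_0<\dots<n_5$, and the nonzero coefficients are exactly $a_{n_0},\dots,a_{n_5}$. The five transpositions along the sides of the pentagon lie in different cosets, since no product of two different ones is in $G$. Hence the degenerations of $\xi$ have different levels, and Proposition \ref{det} gives $a_{n_1}=-1$. Now \eqref{test} for $f(n)=\prod_{k=2}^5(n_k-n)$ reads $f(n_0)=f(n_1)$. This is impossible, as $f(n_0)>f(n_1)$.

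(2) By \eqref{weight} we have $(\xi|\xi)=10$, and a regular weight of this norm belongs to $S_5\rho$. On the twelve $G$-orbits in $S_5\rho$, formula \eqref{weight} takes the values
\[
0,\ 1,\ 1,\ 3,\ 5,\ 5,\ 6,\ 6,\ 8,\ 10,\ 10,\ 11 .
\]
The value $1$ belongs to the orbits of $(12)\rho$ and $(45)\rho$. Suppose that $\xi\notin G\rho$. Since at least six $a_n$ are nonzero, $h(\xi)$ is $1$ or $3$. In the first case $a_3=-1$ by Table 1, and in the second case $a_3=1$. But \eqref{test} for $f(n)=(n-6)(n-8)(n-10)(n-11)$ gives $105a_1+28a_3+3a_5=0$. So $a_3$ is divisible by $3$, a contradiction.
\end{proof}

\begin{cor}\label{simple}
The only nonzero $C_1$-cofinite quotient of $M(\rho)$ is $L(\rho)$. In particular $\W=L(\rho)$ is simple and $\W'\cong\W$.
\end{cor}

\begin{proof}
The first statement follows from Proposition \ref{small} (2). The module $\W$ is such a quotient, and $-\rho=w_0\rho$.
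\end{proof}

\subsection{Main Theorem}\label{S32}

For $\lambda\in P_+$ put $L_\lambda=L(\lambda+\rho)$. These modules are pairwise inequivalent, and $L_\lambda'\cong L_{-w_0\lambda}$.

\begin{thm}\label{main}
Let $\W$ be the algebra $\W(2,5)$ of central charge $134\pm60\sqrt5$.

\noindent{\rm(1)} The irreducible $C_1$-cofinite $\W$-modules are exactly the $L_\lambda$ with $\lambda\in P_+$.

\noindent{\rm(2)} Every $C_1$-cofinite $\W$-module is completely reducible and rigid.

\noindent{\rm(3)} For $\lambda,\mu,\nu\in P_+$, the fusion rule of type $\fusion{L_\lambda}{L_\mu}{L_\nu}$ is the multiplicity of $V_\nu$ in the $\mathfrak{sl}_5$-module $V_\lambda\otimes V_\mu$. The fusion rule of type $\fusion{L_\lambda}{L_\mu}{M}$ is zero for every other irreducible module $M$.
\end{thm}

\begin{rem}
A field automorphism of $\C$ with $\sqrt5\mapsto-\sqrt5$ carries the construction of Section \ref{S22} to one of central charge $134-60\sqrt5$, with $\f$ replaced by $-1/\f$. After Section \ref{S22} we use only that $\f$ is a root of $x^2=x+1$. So the proof below applies to both central charges.
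\end{rem}

\subsection{Fusion rules involving the module $N$}\label{S33}

Let $N$ be the $\W$-submodule of $F(\xi_0)$ generated by $v=v_{\xi_0}$, where $\xi_0=\rho+\e_1$.

\begin{pro}\label{cof}
The vectors $L_{-1}^jv$ $(0\le j\le4)$ span $N$ modulo $C_1(N)$.
\end{pro}

\begin{proof}
Let $I$ be the kernel of $M(\xi_0)\to N$. We have $N\subset K_1v\cap K_2v$, and Proposition \ref{fock} applies with $(r,s)=(2,1)$ for $K_1$ and $(r,s)=(1,1)$ for $K_2$. At level one, $K_2v$ is spanned by $L_{-1}v=\e_1(-1)v$, so $\dim I_1=1$. At level two, $K_2v$ has dimension three and contains $\e_1(-2)v$. The space $(K_1v)_2$ is spanned by $\e_5(-2)v$ and three vectors with the independent symbols $\e_5^2$, $\e_5\beta_1$, $\beta_1^2$. It therefore does not contain $\e_1(-2)v$. Hence $\dim N_2\le2$ and $\dim I_2\ge3$.

By Proposition \ref{link} and Table 1, $I_1$ generates a copy of $M(\xi_1)$, and the quotient $I/M(\xi_1)$, which begins at level two, has $L(\xi_2)$ as a subquotient. By Table 1 the first four levels of $L(\xi_2)$ have dimensions $1,2,5,9$. Thus
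\[
\dim N_j\le\p(j)-\p(j-1)-\dim L(\xi_2)_{j-2}=1,1,2,3,5,7\qquad(j=0,\dots,5).
\]
Let $D\subset N$ be the Virasoro submodule generated by $v$. The vectors $L_{-m_1}\cdots L_{-m_k}L_{-1}^jv$ with $m_1\ge\dots\ge m_k\ge2$ have symbols proportional to $\e_1^j\prod\partial^{m_i-2}I_2$, so they are linearly independent. Counting them gives $N_j=D_j$ for $j\le5$.

Expand $U_{(-1)}v$ in this basis. Its symbol $I_5$ is not divisible by $I_2$, so the coefficient of $L_{-1}^5v$ is nonzero. Hence $L_{-1}^5v\in C_1(N)$. It follows that $E=C_1(N)+\sum_{j\le4}\C L_{-1}^jv$ is stable under all $L_{-m}$ $(m\ge1)$ and contains $D$.

We claim that $u_{(n)}D\subset E$ for all $u\in\W$ and $n\in\Z$, and we argue by induction on the weight of $u$. We may take $u=a_{(-k)}b$ with $a\in\{\omega,U\}$ and $k\ge1$. By the iterate formula, $u_{(n)}v$ is a combination of the vectors $a_{(-k-i)}b_{(n+i)}v$ and $b_{(n-k-i)}a_{(i)}v$ with $i\ge0$. The former lie in $C_1(N)$. The latter lie in $E$ by induction, because $a_{(i)}v$ has level at most $4$ and so belongs to $D$. Moreover $[L_{-m},u_{(n)}]$ is a combination of modes of $u$ and of vectors of lower weight. A second induction, on the length of a monomial in $D$, proves the claim. Since the vectors $u_{(n)}v$ span $N$, we get $N=E$.
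\end{proof}

Let $N^*$ be the twist of $N$ by $\tau$. It is a $C_1$-cofinite highest weight module of weight $\rho-\e_5$. By Proposition \ref{small}, the weight of any $C_1$-cofinite highest weight module is a regular element of $P$.

\begin{pro}\label{pieri}
Let $M$ be a $C_1$-cofinite highest weight module of weight $\eta$. Then
\[
N\bt M=M[1]\oplus\dots\oplus M[5],
\]
where $M[k]$ is zero or a highest weight module of weight $\eta+\e_k$. It is zero if $\eta+\e_k$ is singular. The same holds for $N^*\bt M$ with $-\e_k$ in place of $\e_k$.
\end{pro}

\begin{proof}
The right action of $[u]\in A(\W)$ on $[m]\in A(N)$ is $[u_{(-1)}m]$ plus terms of lower weight. By Proposition \ref{cof}, the five classes $[L_{-1}^jv]$ therefore generate $A(N)$ as a right module.

Restrict to $N$ the Heisenberg intertwining operator of type $\fusion{F(\xi_0)}{F(\xi)}{F(\xi+\e_1)}$. Its matrix coefficient between top vectors defines a map $\psi:A(N)\to\C[\h]$ such that
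\[
\psi(a*m*b)(\xi)=a(\xi+\e_1)\,\psi(m)(\xi)\,b(\xi)\qquad(a,b\in\C[\h]^G).
\]
By the derivative property, $\psi([L_{-1}^jv])$ is a polynomial of degree $j$ in $\ip\xi{\e_1}$. For $0\le j\le4$ these polynomials form a basis of $\C[\h]^{s_2}$ over $\C[\h]^G$. Hence $\psi$ is an isomorphism onto $\C[\h]^{s_2}$. So the $A(\W)$-module $A(N)\otimes_{A(\W)}M(0)$ has five one dimensional composition factors. They have the weights $g\eta+\e_1$ with $g\in\langle s_2\rangle\backslash G$, which are $G$-conjugate to $\eta+\e_1,\dots,\eta+\e_5$.

If $\eta=\sum x_i\e_i$, then \eqref{form} gives
\begin{equation}\label{cong}
\ip\eta{\e_k}\equiv\kappa\sum_ix_i-x_k/\f\pmod\Z .
\end{equation}
As $\eta$ is regular, the five numbers $h(\eta+\e_k)$ are incongruent modulo $\Z$. By Proposition \ref{zhu}, $N\bt M$ is the direct sum of submodules $M[k]$ with weights in $h(\eta+\e_k)+\Z$, and each nonzero $M[k]$ has a one dimensional top of weight $\eta+\e_k$. The same proposition, applied to the quotient by the submodule which these tops generate, shows that this quotient is zero. The singular case follows from Proposition \ref{small} (1), and the last assertion by twisting with $\tau$.
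\end{proof}

Put $\zeta=e^{2\pi i\kappa}$ and $Q=e^{-2\pi i/\f}$. The number $Q$ is not a root of unity. We regard a partition $\lambda$ with at most five parts as the weight $\sum\lambda_i\e_i\in P_+$. For $M$ of weight $\lambda+\rho$, Theorem \ref{huang} and \eqref{cong} show that the double braiding of $N$ and $M$ acts on $M[k]$ by
\begin{equation}\label{double}
\exp2\pi i\big(\ip{\lambda+\rho}{\e_k}-\ip\rho{\e_1}\big)=\zeta^{|\lambda|}Q^{\lambda_k+1-k}.
\end{equation}
In particular $N\bt N=N[1]\oplus N[2]$, and the braiding $R=R_{N,N}$ satisfies
\begin{equation}\label{hecke}
(R-b_1)(R-b_2)=0,\qquad b_1^2=\zeta Q,\quad b_2^2=\zeta Q^{-1}.
\end{equation}
(If a summand is zero, we choose the corresponding square root arbitrarily.)

\begin{pro}\label{rigid}
The module $N$ is rigid with dual $N^*$, and $\W$ is a direct summand of $N^*\bt N$.
\end{pro}

\begin{proof}
The modules $N$ and $N^*$ have the quotients $L(\xi_0)$ and $L(\xi_0)'$. So there is a nonzero map $\pi:N^*\bt N\to\W'\cong\W$. By Proposition \ref{pieri} the part of $N^*\bt N$ with integral weights is a quotient of $M(\rho)$, and by Corollary \ref{simple} it is isomorphic to $\W$. Hence there is $\iota:\W\to N^*\bt N$ with $\pi\iota=1$.

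We now follow the idea of \cite{EP}, omitting associativity isomorphisms. For $f\in\End(N\bt N)$ put
\[
\Phi(f)=(\pi\bt1)(1\bt f)(\iota\bt1)\in\End N=\C .
\]
Then $\Phi(1)=1$. By \eqref{hecke} we have $R+b_1b_2R^{-1}=b_1+b_2\ne0$, so $\Phi(R^{-1})$ or $\Phi(R)$ is nonzero. By naturality of the braiding and the hexagon axioms, these two scalars are $(e\bt1)(1\bt\iota)$ with $e=\pi R_{N,N^*}$ and $e=\pi R_{N^*,N}^{-1}$ respectively. After rescaling, we obtain $e:N\bt N^*\to\W$ with $(e\bt1)(1\bt\iota)=1_N$. The other composite $(1\bt e)(\iota\bt1)$ is a scalar $z\in\End N^*$. The first identity implies $(z\bt1)\iota=\iota$, so $z=1$.
\end{proof}

\begin{pro}\label{irr}
Every tensor product of copies of $N$ and $N^*$ is a direct sum of modules $L_\lambda$ with $\lambda\in P_+$. In particular $N=L_{\e_1}$.
\end{pro}

\begin{proof}
If $\eta$ is dominant and regular, then $\eta\pm\e_k$ is either singular or again dominant and regular. By Proposition \ref{pieri}, every such product is thus a direct sum of highest weight modules with weights in $P_++\rho$. Let $T$ be one of these summands. It is rigid. Its dual $T^*$ is an indecomposable summand of another such product, so by the Krull--Schmidt theorem $T^*$ is a highest weight module too.

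The evaluation $T^*\bt T\to\W$ corresponds to an invariant pairing of $T^*$ with $T$. Let $S\subset T$ be its radical. Then the evaluation factors through $T^*\bt(T/S)$, and the duality axiom shows that $1_T$ factors through $T/S$. Hence $S=0$. In the same way the radical in $T^*$ is zero, so $T'\cong T^*$. Now $T$ and $T'$ are both generated by their one dimensional tops, and therefore $T$ is irreducible.
\end{proof}

\subsection{Fusion rules for arbitrary dominant weights}\label{S34}

By \eqref{hecke}, the operators $-b_2^{-1}R$ on adjacent factors define an action on $N^{\bt m}$ of the Hecke algebra of $S_m$ with parameter $-b_1/b_2=\pm Q$. This algebra is semisimple. For a partition $\lambda$ of $m$, let $E_\lambda$ be the image of a primitive idempotent of type $\lambda$. The induction multiplicities of these Hecke algebras are the Littlewood--Richardson numbers $c_{\lambda\mu}^\nu$, so
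\begin{equation}\label{LR}
E_\lambda\bt E_\mu\cong\bigoplus_\nu c_{\lambda\mu}^\nu E_\nu .
\end{equation}
Let $\lambda+\square_k$ be obtained from $\lambda$ by adding a box in row $k$. The double braiding of $N$ and $E_\lambda$ is a multiple of a Jucys--Murphy element. By the formula for the eigenvalues of these elements \cite{DJ}, it acts on the summand $E_{\lambda+\square_k}$ by
\begin{equation}\label{JM}
(-b_1b_2)^{|\lambda|}(-b_1/b_2)^{\lambda_k+1-k}=\pm\zeta^{|\lambda|}Q^{\lambda_k+1-k}.
\end{equation}

\begin{lem}\label{schur}
If $E_\lambda\ne0$, then $\lambda$ has at most five parts and $E_\lambda\cong L_\lambda$. In this case $E_{\lambda+\square_k}\cong L_\lambda[k]$ whenever $k\le5$ and $\lambda+\square_k$ is a partition.
\end{lem}

\begin{proof}
We use induction on $|\lambda|$, starting from $E_\emptyset=\W$. Suppose that $E_\lambda\cong L_\lambda$. Compare the decompositions of $N\bt E_\lambda$ given by \eqref{LR} and by Proposition \ref{pieri}. The integers $\lambda_k+1-k$ $(1\le k\le6)$ are distinct and $Q$ is not a root of unity. So \eqref{double} and \eqref{JM} show that $E_{\lambda+\square_k}\cong L_\lambda[k]$ for $k\le5$, and that $E_{\lambda+\square_6}=0$. By Proposition \ref{irr}, $L_\lambda[k]$ is zero or isomorphic to $L_{\lambda+\e_k}$. Finally, every nonzero $E_\nu$ with $\nu\neq\emptyset$ is a summand of $N\bt E_\lambda$ for some nonzero $E_\lambda$ with $|\lambda|=|\nu|-1$.
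\end{proof}

\begin{lem}\label{five}
We have $E_{(1^5)}\cong\W$. In particular $\W$ is a direct summand of $N^{\bt5}$.
\end{lem}

\begin{proof}
Let $n$ be the largest integer for which $T=E_{(1^n)}$ is nonzero. Then $1\le n\le5$, and we must show that $n=5$. We have $N\bt T\cong E_{(2,1^{n-1})}$. This module is nonzero, because $T$ is a summand of $N^*\bt N\bt T$, and so it is irreducible. By duality and the braiding, $\End(N^*\bt T)\cong\End(N\bt T)=\C$ as vector spaces. Hence $N^*\bt T$ is irreducible by Proposition \ref{irr}. It is isomorphic to $E_{(1^{n-1})}$, since $T$ is a summand of $N\bt E_{(1^{n-1})}$.

The double braidings of $T$ with $N$ and with $N^*$ are therefore scalars. Their product is $1$, because $\W$ is a summand of $N^*\bt N$. With $\eta=\rho+\e_1+\dots+\e_n$, this says that
\[
h(\eta+\e_1)+h(\eta-\e_n)-2h(\eta)-2h(\xi_0)=\ip\eta{\e_1-\e_n}-2\ip\rho{\e_1}
\]
is an integer. By \eqref{cong} it is congruent to $(5-n)/\f$ modulo $\Z$. Hence $n=5$.
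\end{proof}

We can now show that the bound in Proposition \ref{pieri} is attained.

\begin{pro}\label{nonzero}
Let $M$ be a $C_1$-cofinite highest weight module of weight $\eta=\sum x_i\e_i$. If $\eta+\e_k$ is regular, then $M[k]\ne0$.
\end{pro}

\begin{proof}
Write $M[k_1,\dots,k_j]$ for $M[k_1]\cdots[k_j]$. If this module is nonzero, all intermediate weights are regular. The order of the coordinates then never changes, so all these weights lie in the same Weyl chamber of $S_5$ as $\eta$.

We first assume that $M[l,k]\ne0$ for some $l\ne k$. Suppose that $M[k]=0$. Then $M[l,k]$ is the only nonzero summand of $N\bt N\bt M$ with weight in $S_5(\eta+\e_k+\e_l)$. By \eqref{orbit} it is preserved by $R\bt1$, which acts on it by $b_1$ or $b_2$. Let $J_1$ be the double braiding of the second factor $N$ with $M$, and let $J_2$ be that of the first factor with $N\bt M$. Then $J_2=(R\bt1)J_1(R\bt1)$, so $J_2J_1^{-1}$ acts on $M[l,k]$ by $\zeta Q^{\pm1}$. On the other hand, by \eqref{cong} it acts by
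\[
\exp2\pi i\big(\ip{\eta+\e_l}{\e_k}-\ip\eta{\e_l}\big)=\zeta Q^{x_k-x_l}.
\]
Thus $x_k-x_l=\pm1$, and one of $\eta+\e_l$ and $\eta+\e_k$ is singular. This contradiction proves that $M[k]\ne0$.

In general, Lemma \ref{five} shows that $M$ is a summand of $N^{\bt5}\bt M$. So $M\cong M[k_1,\dots,k_5]$ for some indices. The weight $\eta+\sum\e_{k_i}$ lies both in $G\eta$ and in the chamber of $\eta$, so it equals $\eta$. Hence $k_1,\dots,k_5$ is a permutation of $1,\dots,5$. Let $k=k_j$. As $\eta+\e_k$ is regular, every coordinate of $\eta$ larger than $x_k$ is at least $x_k+2$. It follows that $\eta+\e_{k_1}+\dots+\e_{k_i}+\e_k$ is regular for all $i<j$. Start from $M[k_1,\dots,k_{j-1},k]\ne0$ and apply the case already proved to $M[k_1,\dots,k_i]$ for $i=j-2,\dots,0$ in turn. This gives $M[k]\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{schur} and Proposition \ref{nonzero}, $E_\lambda\cong L_\lambda$ for every partition $\lambda$ with at most five parts, and $E_\lambda=0$ otherwise. So each $L_\lambda$ is $C_1$-cofinite and rigid, and \eqref{LR} is the tensor product rule of $\mathfrak{sl}_5$. Together with Theorem \ref{huang} this proves (3).

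Let $L(\eta)$ be $C_1$-cofinite. By Proposition \ref{small} (1), $\eta=\sigma(\lambda+\rho)$ for some $\sigma\in S_5$ and some partition $\lambda$ with at most five parts. Complete $\lambda$ to a rectangle with five rows by adding one box at a time. Applying $\sigma$ gives a path of regular weights from $\eta$ to $\sigma\rho$. By Proposition \ref{nonzero} there is a $C_1$-cofinite highest weight module of weight $\sigma\rho$. Proposition \ref{small} (2) then gives $\sigma\in G$, so $L(\eta)\cong L_\lambda$. This proves (1).

Let $T$ be any $C_1$-cofinite module. By Proposition \ref{small} (2), all its irreducible subquotients with integral weights are isomorphic to $\W$. Hence $T_{[1]}=0$ and $L_{-1}T_{[0]}=0$. Each vector $w\in T_{[0]}$ thus defines a homomorphism $u\mapsto u_{(-1)}w$ from $\W$ to $T$ (see \cite{L1}), and $\Hom(\W,T)\cong T_{[0]}$. By rigidity,
\[
\Hom(L_\lambda,T)\cong(L_\lambda'\bt T)_{[0]}
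\]
naturally in $T$. The right side carries surjections to surjections. So every surjection from a $C_1$-cofinite module onto $L_\lambda$ splits. If $T\ne0$, it has an irreducible quotient, which by (1) is some $L_\lambda$ and is therefore a direct summand. Induction on $\dim T/C_1(T)$ proves (2).
\end{proof}

\end{document}
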